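# A short proof of the Hoffmann–Nickl theorem on adaptive confidence bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann and Nickl proved that an honest confidence band for a density can adapt to two nested Hölder balls exactly when the rougher densities are separated from the smoother ball at the minimax testing rate. We give a short, elementary proof of the whole theorem. The band is centred at any density in the model whose wavelet coefficients are close to the empirical ones, and its width is read off from the class to which that density belongs. No adaptive estimator, separate smoothness test or empirical process inequality is needed.

## 1. The theorem

We observe $X_1,\dots,X_n$, i.i.d. with density $f$ on $[0,1]$. As in [HN], fix a boundary-corrected Daubechies orthonormal basis $(\psi_\lambda)$ of $L^2[0,1]$. Write $|\lambda|$ for the resolution level, assigning level $0$ to the scaling functions, and put $\beta_\lambda(h)=\int h\psi_\lambda$. Fix $B\ge1$. The Hölder balls and rates of [HN] are
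$$
\Sigma(u)=\bigl\{f\text{ a continuous density}:\ |\beta_\lambda(f)|\le B2^{-|\lambda|(u+1/2)}\text{ for all }\lambda\bigr\},
\qquad r_n(u)=\Bigl(\frac{\log n}{n}\Bigr)^{u/(2u+1)}.
$$

Fix $s>r>0$, let $d$ denote sup-norm distance, and put
$$
R(\rho)=\{f\in\Sigma(r):\ d(f,\Sigma(s))\ge\rho\}.
$$
The smooth class $S_n$ is either
$$
\Sigma(s)\qquad\text{or}\qquad\{f\in\Sigma(s):\ d(f,\Sigma(t))\ge Br_n(s)/2\}\quad\text{for a fixed }t>s.\tag{1}
$$

A band $C_n$ is a family of random intervals $C_n(y)$, $y\in[0,1]$. Its width $|C_n|$ is the supremum of their lengths, and $f\in C_n$ means that $f(y)\in C_n(y)$ for all $y$. Given $\rho_n\ge0$, the band is *honest at level $\alpha$* if
$$
\liminf_n\ \inf_{f\in S_n\cup R(\rho_n)}P_f(f\in C_n)\ge1-\alpha .
$$
It is *adaptive* if, for some $L$ and all large $n$,
$$
\sup_{f\in S_n}E_f|C_n|\le Lr_n(s),\qquad \sup_{f\in R(\rho_n)}E_f|C_n|\le Lr_n(r).
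$$
The minimax testing error is
$$
e_n(\rho)=\inf_T\Bigl\{\sup_{f\in S_n}E_fT+\sup_{f\in R(\rho)}E_f(1-T)\Bigr\},
$$
where $T$ ranges over statistics with values in $[0,1]$.

**Theorem.** *There are constants $c,D>0$, depending only on $r$, $B$ and the basis, such that the following hold for both choices of $S_n$.*

**(a)** *If an adaptive band is honest at a level $\alpha<1/2$, then $\rho_n>c\,r_n(r)$ for all large $n$. Moreover, $e_n(\rho_n)\to1$ for every sequence $\rho_n\le c\,r_n(r)$.*

**(b)** *If $\rho_n>D\,r_n(r)$, there is an adaptive band whose coverage on $S_n\cup R(\rho_n)$ is at least $1-1/n$ for all large $n$. In particular, it is honest at every level. Moreover, $e_n(\rho_n)\le2/n$ for all large $n$.*

This contains all of [HN, Theorem 2]. The first choice in (1) gives their parts (a) and (b), and the second gives their part (c). The statements about $e_n$ identify $r_n(r)$ as the minimax rate of testing.

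## 2. Earlier proofs and what is new

Low [L] showed that adaptation is impossible without separation; see also [GW]. Hoffmann and Nickl [HN] found the sharp separation rate. Their band has an adaptive estimator as its centre. Its width is chosen by a separate test, based on the distance from a second, linear estimator to $\Sigma(s)$. Their proof imports two substantial results:

- the existence of an estimator that is rate-adaptive in expected sup-norm loss [HN, Theorem 5];
- an exponential inequality for the supremum of a wavelet density estimator [HN, Proposition 5], derived in [GN1] from Talagrand's inequality.

Their lower bound uses Ingster's second-moment method (see [IS]), once for part (a) and again, with a two-scale construction, for part (c).

The later treatments I know keep the combination of an estimator and a test. These include the regression version of Massé and Meiniel [MM] and the general reductions in [GN2, §8.3] and [CKLN, §2]. The same scheme appears in recent work on related problems [KR].

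**What is new** is the proof, and chiefly the proof of existence.

1. In a separated model, all densities that fit the empirical coefficients lie in the same class. This is a deterministic fact. Any one of them therefore serves as both estimator and test. The two imported results are replaced by a geometric series and a scalar Chernoff bound, both proved below.
2. The lower bound still rests on Ingster's second-moment calculation. We do it once, at an arbitrary fixed $f_0\in\Sigma(s)$, and finish with Bessel's inequality. Part (c) then needs no separate argument.

The ingredients are classical. Fitting a function under multiscale residual constraints goes back to Nemirovski (see [GLM]), and Davies, Kovac and Meise [DKM] use such constraints to obtain honest bands under shape or smoothness restrictions. Lemma 1 is an optimal-recovery estimate of the kind used in [DJKP1]. Lemma 2 is the Bernstein-type bound familiar from wavelet thresholding [DJKP2].

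## 3. Notation

Besides being an orthonormal basis, $(\psi_\lambda)$ has the following standard properties [CDV, §4], for some constant $A\ge1$. They express the scaling, compact support and zero mean of wavelets, and they are all that we quote.

- **(W1)** The $\psi_\lambda$ are continuous, at most $A2^l$ of them have level $l$, and $\sum_{|\lambda|=l}|\psi_\lambda|\le A2^{l/2}$ pointwise.
- **(W2)** $\|\psi_\lambda\|_1\le A2^{-|\lambda|/2}$, and $\int\psi_\lambda=0$ when $|\lambda|\ge1$.
- **(W3)** For each interval $I\subset[0,1]$ of positive length there is $\kappa>0$ such that, for all large $l$, at least $\kappa2^l$ wavelets of level $l$ have pairwise disjoint supports inside $I$.

For continuous $h$ and any $\mu$, these give
$$
A^{-1}2^{|\mu|/2}|\beta_\mu(h)|\ \le\ \|h\|_\infty\ \le\ A\sum_{l\ge0}2^{l/2}\max_{|\lambda|=l}|\beta_\lambda(h)|,\tag{2}
$$
where an empty level contributes $0$. The left inequality follows from (W2). If the right side is finite, then by (W1) the wavelet series of $h$ converges uniformly, necessarily to $h$, and the right inequality follows. In particular, every $f\in\Sigma(r)$ is bounded by
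$$
U=AB/(1-2^{-r}).
$$

For $n\ge2$ put
$$
\delta=\sqrt{(\log n)/n},\qquad K=U+2,\qquad D=7AK+2U.
$$
Let $j_u\ge0$ be the integer with $2^{j_u}\le\delta^{-2/(2u+1)}<2^{j_u+1}$. It is nonincreasing in $u$. Since $r_n(u)=\delta^{2u/(2u+1)}$,
$$
r_n(u)/\sqrt2\le 2^{j_u/2}\delta\le r_n(u),\qquad 2^{-(j_u+1)u}\le r_n(u).\tag{3}
$$

## 4. Existence

Say that a density $g$ **fits** the data if
$$
\Bigl|\frac1n\sum_{i=1}^n\psi_\lambda(X_i)-\beta_\lambda(g)\Bigr|<K\delta\qquad\text{for all }|\lambda|\le j_r .
$$

**Lemma 1.** *If $u\ge r$ and $f,g\in\Sigma(u)$ both fit, then $\|f-g\|_\infty\le Dr_n(u)$.*

*Proof.* At levels $l\le j_u\le j_r$, the coefficients of $f-g$ are at most $2K\delta$ in absolute value. At levels $l>j_u$ they are at most $2B2^{-l(u+1/2)}$. By (2) and (3),
$$
\|f-g\|_\infty\le2AK\delta\sum_{l\le j_u}2^{l/2}+2AB\sum_{l>j_u}2^{-lu}\le(7AK+2U)\,r_n(u).\qquad\square
$$

**Lemma 2.** *There is $n_0$ such that $P_f(f\text{ fits})\ge1-1/n$ for all $n\ge n_0$ and all $f\in\Sigma(r)$.*

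*Proof.* For large $n$ there are at most $2A2^{j_r}\le n/2$ indices with $|\lambda|\le j_r$, and each satisfies $\|\delta\psi_\lambda\|_\infty\le Ar_n(r)\le1$. Let $h=\pm\psi_\lambda$ for such an index. Since $E_fh(X_1)^2\le U$ and $e^x\le1+x+x^2$ on $[-1,1]$,
$$
E_fe^{\delta h(X_1)}\le\exp\bigl(\delta E_fh(X_1)+\delta^2U\bigr).
$$
Independence and Markov's inequality give
$$
P_f\Bigl(\frac1n\sum_{i=1}^n h(X_i)-E_fh(X_1)\ge K\delta\Bigr)\le e^{n\delta^2(U-K)}=n^{-2}.
$$
Sum over the at most $n$ choices of $h$. $\square$

It costs nothing to construct the band for any number of classes.

**Proposition 3.** *Let $n\ge n_0$, and let $\mathcal P$ be a nonempty set of densities. Suppose that each $f\in\mathcal P$ has a label $u(f)\ge r$ with $f\in\Sigma(u(f))$, and that*
$$
\|f-g\|_\infty>Dr_n(u(f))\qquad\text{whenever }f,g\in\mathcal P\text{ and }u(f)<u(g).\tag{4}
$$
*Let $\hat g$ be a member of $\mathcal P$ that fits, or a fixed member if none fits, and put*
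$$
C_n=\hat g\pm Dr_n(u(\hat g)).
$$
*Then, for every $f\in\mathcal P$,*
$$
P_f\bigl(u(\hat g)=u(f)\text{ and }f\in C_n\bigr)\ge1-1/n,\qquad E_f|C_n|\le4Dr_n(u(f)).
$$

To choose $\hat g$ measurably, take the first term that fits in a fixed sup-norm dense sequence in $\mathcal P$. Such a sequence exists because $C[0,1]$ is separable. Fitting is an open condition, so some term fits whenever some member of $\mathcal P$ does.

*Proof.* By Lemma 2, $f$ fits with probability at least $1-1/n$. On that event $\hat g$ fits too. Both lie in $\Sigma(v)$, where $v=\min\{u(f),u(\hat g)\}$, so Lemma 1 gives
$$
\|f-\hat g\|_\infty\le Dr_n(v).
$$
By (4) the two labels are equal, and the same inequality then says that $f\in C_n$.

The width is $2Dr_n(u(f))$ on this event and is always at most $2D$. Hence
$$
E_f|C_n|\le2Dr_n(u(f))+2D/n\le4Dr_n(u(f)).\qquad\square
$$

**Proof of (b).** Give the label $s$ to the members of $S_n$ and the label $r$ to those of $R(\rho_n)$. Condition (4) holds because $\rho_n>Dr_n(r)$. Proposition 3 gives the band, with $L=4D$. It also shows that both error probabilities of the test $\mathbf 1\{u(\hat g)=r\}$ are at most $1/n$. $\square$

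## 5. Necessity

Put $\varepsilon=1/(4r+2)$ and $c=\varepsilon/(3A)$.

**Proposition 4.** *Fix $f_0\in\Sigma(s)$. For any statistics $T_n$ with values in $[0,1]$ there are densities $g_n\in R(c\,r_n(r))$, defined for large $n$, such that $E_{g_n}T_n-E_{f_0}T_n\to0$.*

*Proof.* Being a continuous density on $[0,1]$, $f_0$ is at least $1/2$ on some interval $I$ of positive length. Let $j=j_r$ and $\gamma=\varepsilon\delta$. Using (W3), choose $M\ge\kappa2^j$ wavelets $\psi_1,\dots,\psi_M$ of level $j$ with disjoint supports in $I$, and set
$$
f_m=f_0+\gamma\psi_m\qquad(1\le m\le M).
$$
These are densities for large $n$, because $\int\psi_m=0$ and $\|\gamma\psi_m\|_\infty\le Ar_n(r)\to0$.

*The $f_m$ lie in $R(c\,r_n(r))$.* Since $s>r$, we have $B2^{-j(s+1/2)}=o(\delta)$. So for large $n$, all level-$j$ coefficients of all members of $\Sigma(s)$ are at most $\gamma/4$ in absolute value. The one coefficient in which $f_m$ differs from $f_0$ therefore lies in $[3\gamma/4,\,5\gamma/4]$. As $5\gamma/4\le\delta\le B2^{-j(r+1/2)}$, we have $f_m\in\Sigma(r)$. By (2) and (3),
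$$
d(f_m,\Sigma(s))\ge A^{-1}2^{j/2}\gamma/2\ge c\,r_n(r).\tag{5}
$$

*One of them goes undetected.* The likelihood ratio of $P_{f_m}$ to $P_{f_0}$ is $L_m=\prod_{i}(1+\gamma\psi_m/f_0)(X_i)$, where $\psi_m/f_0=0$ outside $I$. We have $E_{f_0}L_m=1$ and
$$
E_{f_0}L_mL_k=\Bigl(1+\gamma^2\int_I\frac{\psi_m\psi_k}{f_0}\Bigr)^n .
$$
This equals $1$ if $m\ne k$, and is at most $V:=e^{2n\gamma^2}=n^{2\varepsilon^2}$ if $m=k$. Thus the variables $L_m-1$ are orthogonal in $L^2(P_{f_0})$, with squared norms at most $V$. Bessel's inequality gives
$$
\sum_{m=1}^M(E_{f_m}T_n-E_{f_0}T_n)^2=\sum_{m=1}^M\bigl(E_{f_0}[(L_m-1)T_n]\bigr)^2\le V.\tag{6}
$$
Let $g_n$ be the $f_m$ with the smallest summand. That summand is at most $V/M$, which tends to $0$ because $M\ge(\kappa/2)(n/\log n)^{2\varepsilon}$ and $\varepsilon<1$. $\square$

**Proof of (a).** Fix a wavelet $\psi_\mu$ whose level $l\ge1$ satisfies $AB2^{-ls}\le1$, and put
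$$
f_0=1+B2^{-l(s+1/2)}\psi_\mu .
$$
The constant $1$ has coefficients bounded by $1\le B$ at level $0$, and zero coefficients at higher levels. Hence $f_0\in\Sigma(s)$. By (2),
$$
d(f_0,\Sigma(t))\ge (B/A)(2^{-ls}-2^{-lt})>0,
$$
and this bound does not depend on $n$. So $f_0\in S_n$ for all large $n$, for both choices in (1).

If $\rho_n\le c\,r_n(r)$, then $R(c\,r_n(r))\subset R(\rho_n)$. By Proposition 4, any tests $T_n$ then have total error at least $E_{f_0}T_n+1-E_{g_n}T_n\to1$. Since $e_n\le1$, this proves $e_n(\rho_n)\to1$.

Now let $C_n$ be adaptive and honest at level $\alpha$, and suppose that $\rho_n\le c\,r_n(r)$ along a subsequence. Apply Proposition 4 to
$$
T_n=\mathbf 1\{f_0\in C_n,\ |C_n|<c\,r_n(r)\}.
$$
Honesty, Markov's inequality and $r_n(s)=o(r_n(r))$ give $E_{f_0}T_n\ge1-\alpha-o(1)$. If $T_n=1$, then $g_n\notin C_n$, because $\|g_n-f_0\|_\infty\ge c\,r_n(r)$. Along the subsequence, honesty therefore gives $E_{g_n}T_n\le\alpha+o(1)$. Hence $1-\alpha\le\alpha$, contradicting $\alpha<1/2$. $\square$

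This completes the proof of the theorem.

## 6. Remarks

**The other reading of part (c).** One may read [HN, Theorem 2(c)] as also replacing $\Sigma(s)$ by $S_n$ in the definition of $R(\rho)$. This enlarges $R(\rho)$, so (a) remains true. Condition (4) still holds, so (b) has the same proof.

**Many classes.** Theorem 4 of [HN] concerns a grid of exponents $u\ge r$ whose size grows with $n$. The class with exponent $u$ is separated by $L_0r_n(u)$ from every smoother ball in the grid. For $L_0>D$ this implies (4). Proposition 3 thus also gives an honest adaptive band for that model on $[0,1]$, with no sequence of tests and no condition on the grid.

**All levels $\alpha<1$.** The restriction $\alpha<1/2$ in (a) can be removed. Suppose only that $E_{f_0}|C_n|=o(r_n(r))$ for one $f_0\in\Sigma(s)$. In the notation of Proposition 4, put
$$
W=\{|C_n|\ge c\,r_n(r)\},\qquad G_m=\{f_m\in C_n\}\setminus W.
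$$
As in (5), $\|f_m-f_k\|_\infty\ge c\,r_n(r)$ for $m\ne k$, so the events $G_m$ are disjoint. By Cauchy–Schwarz,
$$
\sum_mP_{f_m}(G_m)^2\le V\sum_mP_{f_0}(G_m)\le V.
$$
Adding this to (6) with $T_n=\mathbf 1_W$, we find an $m$ for which
$$
P_{f_m}(f_m\in C_n)\le P_{f_m}(W)+P_{f_m}(G_m)\le P_{f_0}(W)+2\sqrt{V/M}\longrightarrow0 .
$$
So the worst-case coverage of such a band over $R(c\,r_n(r))$ tends to zero.

**Scope.** Like the band of [HN], ours requires knowledge of $B$. It is meant as an existence proof rather than a practical procedure.

## References

[CDV] A. Cohen, I. Daubechies and P. Vial, Wavelets on the interval and fast wavelet transforms, *Appl. Comput. Harmon. Anal.* 1 (1993), 54–81.

[CKLN] A. Carpentier, O. Klopp, M. Löffler and R. Nickl, Adaptive confidence sets for matrix completion, arXiv:1608.04861.

[DJKP1] D. Donoho, I. Johnstone, G. Kerkyacharian and D. Picard, Wavelet shrinkage: asymptopia?, *J. Roy. Statist. Soc. B* 57 (1995), 301–369.

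[DJKP2] D. Donoho, I. Johnstone, G. Kerkyacharian and D. Picard, Density estimation by wavelet thresholding, *Ann. Statist.* 24 (1996), 508–539.

[DKM] P. L. Davies, A. Kovac and M. Meise, Nonparametric regression, confidence regions and regularization, arXiv:0711.0690.

[GLM] M. Grasmair, H. Li and A. Munk, Variational multiscale nonparametric regression: smooth functions, arXiv:1512.01068.

[GN1] E. Giné and R. Nickl, Uniform limit theorems for wavelet density estimators, *Ann. Probab.* 37 (2009), 1605–1646.

[GN2] E. Giné and R. Nickl, *Mathematical Foundations of Infinite-Dimensional Statistical Models*, Cambridge University Press, 2016.

[GW] C. Genovese and L. Wasserman, Adaptive confidence bands, *Ann. Statist.* 36 (2008), 875–905.

[HN] M. Hoffmann and R. Nickl, On adaptive inference and confidence bands, *Ann. Statist.* 39 (2011), 2383–2409; arXiv:1202.5145.

[IS] Yu. Ingster and I. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models*, Springer, 2003.

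[KR] A. Khan and T. Randrianarisoa, Adaptive confidence sets for nonparametric density estimation under local differential privacy, arXiv:2610.15982.

[L] M. Low, On nonparametric confidence intervals, *Ann. Statist.* 25 (1997), 2547–2554.

[MM] P.-Y. Massé and W. Meiniel, Adaptive confidence bands in the nonparametric fixed design regression model, arXiv:1207.3975.
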